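# Lifetime of the nonergodic mixed phase in an infinite flat-band diamond chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization of short all-bands-flat diamond chains indicates a nonergodic "mixed phase" of interacting fermions at weak disorder $\Delta$. We prove lower bounds on its lifetime that hold uniformly in the system size, for every disorder realization and almost every interaction strength. No separation between the hopping and interaction scales is assumed. When the disorder is switched on smoothly, an exponentially large family of states at finite energy density fails to thermalize for a time $\exp[c_0\ln^2(1/\Delta)]$. The family includes a density wave of compact localized states. At infinite temperature and any filling, an additional extensive quantity is conserved for a time $\Delta^{-1-\theta}$, up to logarithms, with an explicit $\theta>0$. At very low filling it outlives the golden-rule time $\Delta^{-2}$. The behavior at infinite time remains open.

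## I. INTRODUCTION

When all bands of a lattice are flat, destructive interference confines each particle to a compact localized state (CLS). The diamond chain with flux $\pi$ is a standard example [1]. Suitable density interactions preserve this confinement and produce many-body localization without disorder [2]. Empty and full cells then block even the flow of energy [3]. On-site disorder breaks the confinement, and one may ask how much of the nonergodicity survives.

Roy, Ramachandran and Sharma [4] studied this question numerically for interacting chains of up to 24 sites. They found a localized phase at strong disorder, a thermal phase at intermediate disorder and a nonergodic mixed phase at weak disorder. They left open the fate of the mixed phase in the thermodynamic limit. Later numerical work found a similar regime for quasiperiodic potentials [5].

Existing rigorous results do not reach this regime when the interaction $V$ is comparable to the hopping $J$. Localization theorems concern strong disorder [6]. Prethermalization theorems use a dominant term with integer spectrum [7], commuting terms with nonresonant coefficients [8], a nonresonant classical Hamiltonian [9], a gap [10] or a local energy barrier [11]. Here the hopping and the interaction do not commute, and long clusters of particles have exponentially dense spectra. For perturbed scar states in one dimension, the general lifetime bounds are $\Delta^{-1/2}$ [12] and, given a spectrum-generating algebra, $\Delta^{-1}$ [13].

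In this article we prove two lifetime bounds for the mixed phase in arbitrarily long chains. The first is longer than any power of $1/\Delta$ and applies to a family of states with positive entropy density. The second is a power law and applies at infinite temperature. Each rests on a new estimate of small denominators, obtained by treating $V$ as a variable.

The surrounding machinery is borrowed. The conserved cage charges and blocking cells come from Refs. [2,3], and the normal form follows Refs. [7,10,14]. Correcting a conserved quantity to cancel its golden-rule decay is familiar from weak integrability breaking [15].

Section II defines the model. Section III treats the long-lived states and Sec. IV treats infinite temperature. Section V gives our conclusions, and the appendices complete the proofs.

## II. THE MODEL

The Hamiltonian of Ref. [4] is $H=H_{hop}+H_{os}+H_{int}$, with

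$$
\begin{aligned}
H_{hop}&=-J\sum_x\big[c_x^\dagger(u_x-d_x+u_{x+1}+d_{x+1})+\text{h.c.}\big],\\
H_{os}&=\sum_x\sum_{\alpha=u,c,d}\zeta_x^\alpha n_x^\alpha,\qquad |\zeta_x^\alpha|\le\Delta,\\
H_{int}&=V\sum_x n_x^c\,(n_x^u+n_x^d+n_{x+1}^u+n_{x+1}^d).
\end{aligned}\tag{1}
$$

The particles are spinless fermions, and $V>0$ is the energy of an occupied bond. We set $J=1$ and write $N_p$ for the particle number.

### A. Compact localization

Define $a_x=(u_x-d_x)/\sqrt2$ and $b_x=(u_{x+1}+d_{x+1})/\sqrt2$. We call the three modes $(a_x,c_x,b_x)$ *cage* $x$. Since $n_x^u+n_x^d=n_x^a+n_{x-1}^b$, we have $H=H_0+\Delta W$ with $H_0=K+VG$, where

$$
\begin{aligned}
K&=\sum_xK_x,\qquad K_x=-\sqrt2\,[c_x^\dagger(a_x+b_x)+\text{h.c.}],\\
G&=\sum_x n_x^c(n_x^a+n_x^b)+\sum_xg_x,\qquad g_x=n_x^cn_{x+1}^a+n_x^bn_{x+1}^c .
\end{aligned}\tag{2}
$$

Both $K$ and $G$ conserve the particle number $N_x$ of every cage. The one-particle levels of $K_x$ are $0$ and $\pm2$. The upper-band CLS is created by

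$$f_x^\dagger=\tfrac12(a_x^\dagger+b_x^\dagger-\sqrt2\,c_x^\dagger).$$

The disorder contains the terms $\frac12(\zeta_x^u-\zeta_x^d)(a_x^\dagger b_{x-1}+\text{h.c.})$. These move particles between cages on the time scale $1/\Delta$.

### B. Conventions

We take an open chain of $L\ge3$ cages. Then $W=\sum_xw_x$, where $w_x$ is Hermitian, conserves $N_p$, acts on cages $x$ and $x+1$, and satisfies $\|w_x\|\le6$. Nothing else about the disorder is used, so the potentials of Ref. [5] are also covered.

Constants $C$ may change from line to line and may depend on $V$ and the filling. They never depend on $L$, $\Delta$ or the realization. "Almost every" refers to Lebesgue measure.

## III. INTERACTING FERMIONS IN THE UPPER FLAT BAND

### A. Nonequilibrium dynamics

Let $\mathcal D$ be the span of the states $\prod_{x\in S}f_x^\dagger|0\rangle$, where the set $S$ contains no two neighboring cages. Its dimension grows like $[(1+\sqrt5)/2]^L$. On $\mathcal D$ we have $G=0$ and $H_0=2N_p$.

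Energy conservation does not protect these states. The same particles have energy $-2N_p$ in the lower band. Placed in the upper band on consecutive cages, they have mean energy $2N_p+V(N_p-1)/4$. Thus $\mathcal D$ lies an extensive distance from both edges of the spectrum.

Let $q_x$ project onto the states of cages $x,x+1$ that are orthogonal to $|0\rangle$, $f_x^\dagger|0\rangle$ and $f_{x+1}^\dagger|0\rangle$. These projectors commute, and $\mathcal D$ is their common kernel. For odd $L$, the space $\mathcal D$ contains the density wave

$$|\Psi_{dw}\rangle=f_1^\dagger f_3^\dagger\cdots f_L^\dagger|0\rangle .$$

Fix a smooth ramp $\chi$ with $\chi(s)=0$ for $s\le0$ and $\chi(s)=1$ for $s\ge1$. We require $|\chi^{(j)}|\le C_\chi^j(j!)^2$ for all $j\ge0$, with $C_\chi\ge1$. The normalized integral of $e^{-1/[s(1-s)]}$ is an example. Consider

$$H(t)=H_0+\chi(t/T)\,\Delta W,\qquad \lambda=\max(\Delta,1/T).$$

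**Theorem 1.** *For almost every $V>0$ there are constants $c_0,C,\lambda_0>0$ with the following property. Let $\lambda\le\lambda_0$ and*

$$0\le t\le t_*:=\exp[c_0\ln^2(1/\lambda)].\tag{3}$$

*Then, for every $L$, every realization and every $x$:*

*(a) Starting from any state in $\mathcal D$, we have $\langle q_x\rangle_t\le C\lambda^2$.*

*(b) Starting from $|\Psi_{dw}\rangle$, cage $x$ is found outside its initial state with probability at most $C\lambda^2$.*

*(c) If the disorder is instead switched on suddenly, (a) and (b) hold with $\lambda=\Delta$ and with the bound $CL\Delta^2$.*

Any ramp time $T=\Delta^{-\epsilon}$ with $\epsilon>0$ therefore gives a lifetime longer than every power of $1/\Delta$. In case (b), $\langle n_x^c\rangle$ stays at $\frac12+O(\lambda)$ on odd cages and $O(\lambda^2)$ on even cages. A thermal state of the infinite chain, averaged over independent identically distributed disorder, is translation invariant and has no such pattern.

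### B. Energy denominators

Set $M=2N_p-K\ge0$ and $\hat H=H_0-2N_p=VG-M$. For an interval $Y$ of $|Y|\ge2$ cages, a subscript $Y$ means that only terms inside $Y$ are kept. Let $P_Y$ project onto $\mathcal D_Y$ and let $Q_Y=1-P_Y$. The corresponding projectors for the whole chain are $P$ and $Q$.

**Lemma 1.** *For almost every $V>0$, every $\hat H_Y$ is invertible on $\mathcal D_Y^\perp$. The inverse $R_Y$, extended by zero on $\mathcal D_Y$, satisfies $\|R_Y\|\le C\,9^{|Y|}$.*

*Proof.* Consider first two cages. The kernel of $M$ is spanned by the states in which each cage is empty or holds one upper-band particle. The operator $G\ge0$ annihilates three of these four states and has expectation $1/4$ in the fourth. Hence $M+G\ge\gamma q_x$ on two cages, for some $\gamma>0$.

Summing over bonds counts each term at most twice. So $\Sigma=M_Y+G_Y\ge\gamma/2$ on $\mathcal D_Y^\perp$. On that space,

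$$\hat H_Y=(1+V)\,\Sigma^{1/2}\Big(\Sigma^{-1/2}G_Y\Sigma^{-1/2}-\frac1{1+V}\Big)\Sigma^{1/2}.\tag{4}$$

The Hermitian operator $\Sigma^{-1/2}G_Y\Sigma^{-1/2}$ is independent of $V$ and depends on $Y$ only through $m=|Y|$. It has at most $8^m$ eigenvalues. The points within $9^{-m}$ of these eigenvalues form a set of measure at most $2(8/9)^m$.

By the Borel–Cantelli lemma, almost every value of $1/(1+V)$ lies in only finitely many of these sets. We also discard the countably many eigenvalues themselves. The bound now follows from Eq. (4). ∎

Some values of $V$ must be excluded. For instance, $c_x^\dagger(a_x^\dagger+b_x^\dagger)|0\rangle$ has energy $V$ and is degenerate with two upper-band particles at $V=4$.

Because of the cages, these local inverses suffice on the whole chain.

**Lemma 2.** *Let $O$ conserve $N_p$ and act on an interval $X$. Let $Y$ be $X$ enlarged by one cage on each side, where the chain allows it. Define the anti-Hermitian operator*

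$$\Gamma(O)=P_YO^\dagger R_Y-R_YOP_Y .$$

*Then $[\hat H,\Gamma(O)]+O$ maps $\mathcal D$ into itself.*

*Proof.* For $\psi\in\mathcal D$ we have $\hat H\psi=0$ and $\Gamma(O)\psi=-R_YO\psi$. The terms of $\hat H$ outside $Y$ commute with $R_YO$ and annihilate $\psi$.

A bond term crossing the boundary of $Y$ vanishes unless both of its cages are occupied. In $\psi$ they are not both occupied. Neither cage belongs to $X$, so $R_YO$ conserves both of their charges. This bond term therefore annihilates $R_YO\psi$ too.

Hence $\hat HR_YO\psi=Q_YO\psi$. Bonds not contained in $Y$ are disjoint from $X$, so $Q_YO\psi=QO\psi$. We conclude that $([\hat H,\Gamma(O)]+O)\psi=PO\psi$. ∎

### C. Survival of the initial state

Iterating Lemma 2 gives the following normal form, proved in Appendix A.

**Lemma 3.** *Let $V$ be as in Lemma 1. For a suitable $c_0>0$ and small $\lambda$, there are an anti-Hermitian $A(t)=\sum_YA_Y(t)$ and a Hermitian $Z(t)$, whose terms conserve $N_p$, such that:*

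1. *$\sum_{Y\ni x}\|A_Y\|\le C\lambda$ for all $x$, and $A_Y\psi=Q_YA_Y\psi$ for $\psi\in\mathcal D$.*
2. *$Z(t)$ preserves $\mathcal D$.*
3. *If $\psi(t)$ evolves with $H(t)-2N_p$, then $e^{-A}\psi$ evolves with $Z(t)$ plus a term of norm at most $CL\,t_*^{-5/2}$.*

*For the ramp, $A(0)=0$. For time-independent disorder, statements 1–3 hold with $\lambda=\Delta$.*

*Proof of Theorem 1.* Let $q$ be the local projector whose expectation is to be bounded. It conserves $N_p$, so subtracting $2N_p$ from the Hamiltonian has no effect on it.

We use the Lieb–Robinson bound for fermions with bounded, possibly time-dependent, nearest-neighbor terms [16]. It states that restricting the dynamics to a segment containing all cages within distance $\ell$ of $x$ changes $q(t)$ by at most $Ce^{vt-\ell}$ in norm. Here $v$ depends only on the bound on the terms.

Take $\ell=vt_*+2\ln(1/\lambda)$. At a cost $C\lambda^2$, we may then assume $L\le Ct_*$. The reduced initial state is a mixture of vectors in the space $\mathcal D$ of the shorter chain, and it suffices to treat each vector. In case (b), choose the segment to begin and end on occupied cages. The density wave is then the only state of $\mathcal D$ with its particle number.

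Let $\phi(t)$ be the initial state evolved with $Z$. By Lemma 3, $q\phi(t)=0$ in both cases. Duhamel's formula gives

$$\|\psi(t)-e^{A}\phi(t)\|\le CL\,t_*^{-3/2}\le Ct_*^{-1/2}\le\lambda .$$

Moreover,

$$\|qe^A\phi\|\le\|[q,e^A]\|\le\|[q,A]\|\le C\lambda .$$

Squaring proves (a) and (b).

For (c) we may assume $L\le\Delta^{-2}\le t_*$, since otherwise the bound is trivial. The only new error is $\|e^{-A}\psi(0)-\psi(0)\|\le\|A\psi(0)\|$. For disjoint $Y$ and $Y'$, the vectors $A_Y\psi(0)$ and $A_{Y'}\psi(0)$ are orthogonal, because $Q_Y$ fixes the first and annihilates the second. Summing over overlapping pairs gives $\|A\psi(0)\|^2\le CL\Delta^2$. ∎

## IV. INTERACTING FERMIONS AT INFINITE TEMPERATURE

### A. Memory of the interaction energy

We now average over the whole spectrum and take $H$ time independent. Let $\rho$ be the product state in which each mode is filled with probability $\nu\in(0,1)$. It is a function of $N_p$, so it is stationary. For operators conserving $N_p$, define

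$$\langle O,O'\rangle=\operatorname{tr}(\rho\,O^\dagger O'),\qquad \|O\|_2^2=\langle O,O\rangle,\qquad \|O\|_\nu=\|O\|_2/\sqrt L .$$

Write $O(t)=e^{iHt}Oe^{-iHt}$. Let $\overline O$ denote the infinite-time average of $O$ under the *clean* Hamiltonian $H_0$. Our candidate for a conserved quantity is $I=\overline G$.

**Theorem 2.** *Put $p=3\nu(1-\nu)$ and $\theta=\frac12\min\{1,\log_3(1/p)\}$. For almost every $V>0$ the following hold, uniformly in $L$ and the realization.*

*(a) For $\Delta\le1/3$ and all $t$,*

$$\|I(t)-I\|_\nu\le C\Delta^\theta\ln^C(1/\Delta)\,(1+\Delta|t|).\tag{5}$$

*(b) Suppose $p<200^{-2}$. For every fixed $s$, we have $\|I(t)-I\|_\nu\to0$ as $\Delta\to0$, uniformly for $|t|\le s/\Delta^2$.*

The exponent $\theta$ is positive at every filling. At the fillings $\nu=1/9,\ 1/6,\ 2/9,\ 1/3$ of Ref. [4], the lifetime exponent $1+\theta$ is about $1.50,\ 1.40,\ 1.30,\ 1.18$. The memory thus outlasts the time on which particles leave their cages. Part (b) excludes, for this quantity, the relaxation rate of order $\Delta^2$ that a weak perturbation generically produces [17].

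The quantity $I$ is independent of the energy and the particle number. Let $G_\perp$ be the component of $G$ orthogonal to $1$, $N_p$ and $H_0$. In a thermalizing infinite chain, its time average would decay to $O(\Delta)$. Appendix C shows instead that

$$\Big\|\frac1t\int_0^tG_\perp(t')\,dt'\Big\|_\nu\ge\sigma>0\tag{6}$$

for small $\Delta$, with $\sigma$ independent of $L$ and $\Delta$. This holds for $t\le\Delta^{-1-\theta+\epsilon}$ with any fixed $\epsilon>0$, and for $t\le s/\Delta^2$ in case (b).

### B. Level crossings

Call a cage *inert* if $N_x$ is $0$ or $3$, and *active* otherwise. In $\rho$, cages are independently active with probability $p$. We add permanently empty cages at positions $0$ and $L+1$.

An inert cage has a single state and acts on its neighbors as a fixed potential. Two inert cages therefore split $H_0$, $G$ and $I$ into an inside part and an outside part. An operator acting between them stays there under the clean dynamics.

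For each bond $(x,x+1)$, let $\Pi$ project onto the event that the nearest inert cages outside the bond are at $y\le x-1$ and $y'\ge x+2$. These projectors sum to one and commute with $w_x$ and $H_0$. This decomposes $W$ into pieces $v=w_x\Pi$.

We call $[y,y']$ the *window* of $v$, and $k=y'-y-1$ its size. Each bond has at most $k$ windows of size $k$, and $\operatorname{tr}\rho\Pi\le p^{k-2}$.

A *sector* of the window is a choice of all its cage charges, and has dimension at most $3^k$. The piece $v$ connects each sector to at most four sectors. By Rellich's theorem [18], each sector has eigenvalues $E_i(V)$ and orthonormal eigenvectors $|i\rangle$ that are real analytic on $\mathbb R$. Differentiating the eigenvalue equation gives

$$\langle i|G|j\rangle=E_j'\,\delta_{ij}+(E_j-E_i)\langle i|\partial_Vj\rangle .$$

Hence $I|i\rangle=E_i'|i\rangle$. With $\omega_{ij}=E_i-E_j$, we obtain

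$$[H_0,v]_{ij}=\omega_{ij}v_{ij},\qquad [I,v]_{ij}=\omega_{ij}'v_{ij},\qquad|\omega_{ij}'|\le Ck .\tag{7}$$

We have no useful lower bound on the gaps $\omega_{ij}$. Equation (7) shows that none is needed. A gap that stays small as $V$ varies belongs to a transition that barely changes $I$. A gap that varies quickly is small only for a few $V$. The next lemma makes this precise.

**Lemma 4.** *For two sectors of dimensions $D_1,D_2$ and any measurable $h\ge0$,*

$$\sum_{i,j}\int_{\mathbb R}|\omega_{ij}'|\,h(\omega_{ij})\,dV\le D_1D_2\int_{\mathbb R}h(\omega)\,d\omega .$$

*Proof.* Let $H^{(1)}$ and $H^{(2)}$ be the two sector Hamiltonians. The expression

$$\prod_{i,j}[\omega_{ij}(V)-\omega]=\det\big(H^{(1)}\otimes1-1\otimes H^{(2)}-\omega\big)\tag{8}$$

is a polynomial in $V$ of degree at most $D_1D_2$. It vanishes identically for only finitely many $\omega$. For every other $\omega$, the equations $\omega_{ij}(V)=\omega$ have at most $D_1D_2$ solutions in total. Now change variables on each monotone piece of each $\omega_{ij}$. ∎

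### C. Approximate conservation law

*Proof of Theorem 2(a).* Let $\rho_j$ be the weight in $\rho$ of the $k$ interior cages in the state $|j\rangle$. Define

$$\Phi_k(V,\delta)=\sum\rho_j\,(\omega_{ij}')^2\min\{1,\delta^2/\omega_{ij}^2\}.$$

The sum runs over the positions of the bond in a window of size $k$, the pairs of sectors that $v$ can connect, and their eigenvectors. It does not depend on $L$ or the disorder.

We apply Lemma 4 with $h=\min\{1,\delta^2/\omega^2\}$, whose integral is $4\delta$. The factor $D_2\rho_j$, summed over initial sectors, gives at most $Cp^k$. Using also $D_1\le3^k$ and $|\omega'_{ij}|\le Ck$, we find

$$\int\Phi_k\,dV\le Ck^2\delta\,(3p)^k .$$

Consequently $\sum_{k,n}\Phi_k(V,2^{-n})/[k^4n^22^{-n}(3p)^k]$ has a finite integral, so it is finite for almost every $V$. Since $\Phi_k$ increases with $\delta$, for these $V$ we have

$$\Phi_k(V,\Delta)\le Ck^4\Delta\ln^2(1/\Delta)\,(3p)^k .\tag{9}$$

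Put $m=\lfloor\log_3(1/\Delta)\rfloor$. Define $(S_v)_{ij}=v_{ij}\omega_{ij}'/\omega_{ij}$ if $k\le m$ and $|\omega_{ij}|>\Delta$, and zero otherwise. Set $\Theta_v=[I,v]-[H_0,S_v]$ and $S=\sum_vS_v$. Then

$$[H,I+\Delta S]=-\Delta\sum_v\Theta_v+\Delta^2[W,S].\tag{10}$$

By Eq. (7) and $|v_{ij}|\le6$,

$$
\|\Theta_v\|_2+\Delta\|S_v\|_2\le
\begin{cases}C\,\Phi_k(V,\Delta)^{1/2},&k\le m,\\ Ck\,p^{k/2},&k>m.\end{cases}\tag{11}
$$

Also $\|[W,S_v]\|_2\le Ck\|S_v\|_2$, because $\rho$ commutes with all the operators involved.

The operators $S_v$, $\Theta_v$ and $[W,S_v]$ have zero mean and act on at most $k+4$ cages. Zero-mean operators with disjoint supports are orthogonal. For a fixed window shape, the sum over $x$ therefore has $\|\cdot\|_\nu$ norm at most $C\sqrt k$ times the largest $\|\cdot\|_2$ norm of a term. We call this the *summation rule*.

Summing Eq. (11) over shapes and using Eq. (9) gives

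$$
\begin{aligned}
\Delta\|S\|_\nu+\frac{\|[H,I+\Delta S]\|_\nu}{\Delta}
&\le C\ln(1/\Delta)\sum_{k\le m}k^C\Delta^{1/2}(3p)^{k/2}+C\sum_{k>m}k^Cp^{k/2}\\
&\le C\Delta^\theta\ln^C(1/\Delta).
\end{aligned}
$$

Finally, time evolution preserves the norm, so

$$\|I(t)-I\|_\nu\le2\Delta\|S\|_\nu+|t|\,\|[H,I+\Delta S]\|_\nu .$$

This proves Eq. (5). ∎

Part (b) is proved in Appendix B.

## V. CONCLUSIONS

We have shown that the weakly disordered diamond chain remains nonergodic for parametrically long times in the thermodynamic limit. For almost every interaction strength, the states of $\mathcal D$ survive longer than any power of $1/\Delta$. At infinite temperature, the chain retains memory of its interaction energy up to the time $\Delta^{-1-\theta}$, and beyond $\Delta^{-2}$ at very low filling. These are size-independent statements about a regime previously seen only in small systems.

The results do not settle the question of Ref. [4] completely:

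- The lifetimes are lower bounds, and we do not prove that the mixed phase exists at infinite time. Long active clusters may act as mobile thermal bubbles [19] and eventually destroy it.
- The space $\mathcal D$ is an exponentially small part of the Hilbert space. It does not contain the $c$-site density wave simulated in Ref. [4], which mixes two bands.
- Without a ramp, Theorem 1 is useful only for $L\ll\Delta^{-2}$.
- An almost-everywhere statement does not certify any particular value, such as $V=J$.

## APPENDIX A: NORMAL FORM

**Norms.** Write $H(t)-2N_p=\hat H+\lambda\widetilde W(s)$, with $s=\lambda t$ and $\widetilde W(s)=(\Delta/\lambda)\chi(s/\lambda T)W$. Fix an order $n$ and put $\tau=1/[2C_\chi(n+1)]$. For a sum $O=\sum_XO_X(s)$ of number-conserving operators on intervals, define

$$|O|_{\kappa,r}=\sum_{j=0}^r\frac{\tau^j}{j!}\sup_{s,x}\sum_{X\ni x}e^{\kappa|X|}\|\partial_s^jO_X(s)\| .$$

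Since $\Delta\le\lambda$ and $\lambda T\ge1$, we have $|\widetilde W|_{1,n+1}\le C$, independently of $n$. Also

$$|\partial_sO|_{\kappa,r-1}\le(r/\tau)|O|_{\kappa,r}.$$

We assign a commutator of overlapping terms to the union of their supports. The Leibniz rule and $|X|e^{-\delta|X|}\le1/(e\delta)$ give

$$|[A,O]|_{\kappa-\delta,r}\le\frac4{e\delta}|A|_{\kappa,r}|O|_{\kappa,r}.$$

Applying this $j$ times with $\delta=1/j$ yields $|\mathrm{ad}_A^jO|_{0,r}\le j!\,(4|A|_{1,r})^j|O|_{1,r}$. Therefore

$$|e^{-u\,\mathrm{ad}_A}O|_{0,r}\le2|O|_{1,r}\qquad\text{if }|A|_{1,r}\le\tfrac18,\quad0\le u\le1.\tag{A1}$$

**Construction.** For $A=\sum_{k=1}^nz^kA_k(s)$, set

$$\mathcal H[A](z)=e^{-\mathrm{ad}_A}(\hat H+z\widetilde W)-iz\int_0^1e^{-u\,\mathrm{ad}_A}\,\partial_sA\,du .$$

At $z=\lambda$, this operator generates the evolution of $e^{-A}\psi$. Its coefficient of $z^k$, for $1\le k\le n$, is

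$$Z_k=[\hat H,A_k]+F_k .$$

Here $F_k$ is the coefficient of $z^k$ in $\mathcal H[A^{<k}]$, where $A^{<k}=\sum_{j<k}z^jA_j$.

Define recursively $A_k=\sum_X\Gamma(F_{k,X})$. Each $A_k$ is anti-Hermitian, so each $Z_k$ is Hermitian. By Lemma 2, $Z_k$ preserves $\mathcal D$. The identity $A_Y\psi=Q_YA_Y\psi$ follows from the form of $\Gamma$. For the ramp, every $A_k$ vanishes when $s\le0$.

**Supports.** We claim that the terms of $A_k$ have diameter at most $6k-3$. Since $\Gamma$ adds at most $2$, it suffices to bound the diameters in $F_k$ by $6k-5$. This holds for $F_1=\widetilde W$.

For $k\ge2$, diameters are subadditive under commutators, and there are two kinds of term. A term containing $\hat H$ has at least two factors $A_j$, of total order $k$, so its diameter is at most $1+6k-6$. Every other term has at least one factor $A_j$ or $\partial_sA_j$, of total order $k-1$. Its diameter is at most $1+6(k-1)-3$. The claim follows by induction.

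**Sizes.** Put $z_k=B^{-k}\tau/(n+1)$, where $B>1$ will be chosen below. We prove by induction that

$$z_k^k\,|A_k|_{1,n+1-k}\le16^{-k}.\tag{A2}$$

Assume this for all orders below $k$, and let $z$ be complex with $|z|\le z_{k-1}$. Then

$$|A^{<k}|_{1,n+2-k}\le\tfrac1{15},\qquad|z\,\partial_sA^{<k}|_{1,n+1-k}\le1 .$$

Equation (A1) now gives

$$|\mathcal H[A^{<k}](z)|_{0,n+1-k}\le C_1,\tag{A3}$$

with $C_1$ independent of $n$, $k$ and $B$. Cauchy's estimate gives $|F_k|_{0,n+1-k}\le C_1z_{k-1}^{-k}$. Lemma 1 and the support bound then imply

$$z_k^k|A_k|_{1,n+1-k}\le CC_1\big[(9e)^6/B\big]^k .$$

This proves Eq. (A2) for a sufficiently large constant $B$, independent of $n$.

**Truncation.** Choose $n=\lfloor\ln(1/\lambda)/(3\ln B)\rfloor$. For small $\lambda$, we have $\lambda/z_n\le\lambda^{1/2}\le1/2$. Let $Z=\hat H+\sum_{k\le n}\lambda^kZ_k$. Equation (A3) also holds for $k=n+1$, so Cauchy's estimate gives

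$$\|\mathcal H[A](\lambda)-Z\|\le2C_1L\,\lambda^{(n+1)/2}\le2C_1L\exp\Big[-\frac{\ln^2(1/\lambda)}{6\ln B}\Big].$$

This is statement 3 of Lemma 3, with $c_0=1/(15\ln B)$.

Finally, $|A_1|_{0,0}\le C$ directly from $F_1=\widetilde W$. For $k\ge2$, Eq. (A2) gives $\lambda^k|A_k|_{0,0}\le\lambda^{k/2}16^{-k}$. Thus $|A|_{0,0}\le C\lambda$. Time-independent disorder is covered by the same proof with $\widetilde W=W$. ∎

## APPENDIX B: ABSENCE OF GOLDEN-RULE RELAXATION

**A uniform bound on the transitions.** We first show that, for almost every $V$, all transitions in windows of size $k$ satisfy

$$|\omega_{ij}'|\le C\,200^k|\omega_{ij}|.\tag{B1}$$

It suffices to consider $V$ in a bounded interval, where $|\omega_{ij}|\le Ck$. There are at most $Ck2^k$ relevant pairs of sectors, and each has $D_1D_2\le9^k$.

Conjugation by $2^{\sum_xn_x^c/2}$ turns $K$ into an integer matrix and leaves $G$ unchanged. So Eq. (8) is a polynomial in $V$ and $\omega$ with integer coefficients. Its lowest nonzero coefficient in $\omega$ is, up to sign, the product of those $\omega_{ij}$ that do not vanish identically. This product is therefore a nonzero integer polynomial in $V$, of degree at most $9^k$.

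Exclude all $V$ within $20^{-k}$ of a root of one of these polynomials. The excluded set has measure at most $Ck(18/20)^k$. Outside it, each product has modulus at least $20^{-k9^k}$. Each factor is at most $Ck$, so each factor is at least $e^{-Ck9^k}$.

Apply Lemma 4 with $h=1/|\omega|$ on $e^{-Ck9^k}\le|\omega|\le Ck$, and $h=0$ elsewhere. Summed over all pairs of sectors, the integral of $\sum|\omega_{ij}'/\omega_{ij}|$ over the remaining $V$ is at most $Ck^2162^k$. By Markov's inequality, some ratio exceeds $200^k$ only on a set of measure at most $Ck^2(162/200)^k$.

Both exceptional measures are summable in $k$. The Borel–Cantelli lemma gives Eq. (B1) for all large $k$. To cover the remaining $k$, discard the countable set of $V$ at which two distinct eigenvalue branches of any window, or of any finite chain, cross.

**First correction.** Now define $(S_v)_{ij}=v_{ij}\omega_{ij}'/\omega_{ij}$ whenever $\omega_{ij}\ne0$, for every $k$, and zero otherwise. By Eq. (B1),

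$$\|S_v\|_2\le C(200\sqrt p)^k .$$

This decays exponentially when $p<200^{-2}$. The summation rule gives $\|S\|_\nu\le C$. All the $\Theta_v$ now vanish, so

$$[H,I+\Delta S]=\Delta^2F,\qquad F=[W,S].$$

We claim that $\overline F=0$. Since $[H_0,S]=[I,W]$ and $\overline S=0$, in an eigenbasis of the whole clean chain we have $S_{ij}=W_{ij}\varphi_{ij}$. Here

$$\varphi_{ij}=\frac{E_i'-E_j'}{E_i-E_j}\quad\text{if }E_i\ne E_j,$$

and $\varphi_{ij}=0$ otherwise. If $E_i=E_l$, then $E_i'=E_l'$, because crossings have been excluded. Hence $\varphi_{jl}=\varphi_{ij}$ for every $j$, and

$$F_{il}=\sum_jW_{ij}W_{jl}(\varphi_{jl}-\varphi_{ij})=0 .$$

**Second correction.** Let $F^0(t)=e^{iH_0t}Fe^{-iH_0t}$, and let $F_{t_0}$ be its average over $[0,t_0]$. Decompose each $[W,S_v]$ according to the nearest inert cages outside its support.

A piece with $j$ additional active cages has zero mean, and its norm is at most $p^{j/2}\|[W,S_v]\|_2$. Under $H_0$ it stays in its enlarged window. Its averages over $[0,t_0]$ and over all time differ by at most $\min\{1,2/(t_0\gamma)\}$ times its norm. Here $\gamma>0$ is the smallest nonzero clean level difference among windows of that size.

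The summation rule, dominated convergence and $\overline F=0$ now give

$$\|F_{t_0}\|_\nu\le\eta(t_0),\qquad\eta(t_0)\to0\quad\text{as }t_0\to\infty,$$

with $\eta$ independent of $L$ and the disorder.

Set $S_2=i\int_0^{t_0}(1-t/t_0)F^0(t)\,dt$. Integration by parts gives $[H_0,S_2]=F_{t_0}-F$. The same decomposition gives $\|S_2\|_\nu+\|[W,S_2]\|_\nu\le Ct_0$. Since

$$[H,I+\Delta S+\Delta^2S_2]=\Delta^2F_{t_0}+\Delta^3[W,S_2],$$

we obtain, for $|t|\le s/\Delta^2$,

$$\|I(t)-I\|_\nu\le C\Delta+Ct_0\Delta^2+s\,\eta(t_0)+Cst_0\Delta .$$

Letting $\Delta\to0$ and then $t_0\to\infty$ proves Theorem 2(b). ∎

## APPENDIX C: NONTHERMAL PLATEAU

Write $G_\perp=G-\alpha H_0-\beta N_p-\beta_0$ and $I_\perp=\overline{G_\perp}$. Consider the two operators

$$
\begin{aligned}
O_1&=\sum_{x=1}^{L-1}(N_x-3\nu)(N_{x+1}-3\nu),\\
O_2&=\sum_{x=2}^{L-1}K_x\,\mathbb 1[N_{x-1}=0,\ N_x=1,\ N_{x+1}=0].
\end{aligned}
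$$

Both commute with $H_0$ and have $\|O_i\|_\nu\le C$. Thus $\langle O_i,I_\perp\rangle=\langle O_i,G_\perp\rangle$. Evaluating these overlaps in the product state gives

$$
\begin{aligned}
\langle O_1,I_\perp\rangle&=2\nu^2(1-\nu)^2(L-1)(1-\alpha V),\\
\langle O_2,I_\perp\rangle&=-8\alpha\,\nu(1-\nu)^8(L-2).
\end{aligned}
$$

Since $|1-\alpha V|+V|\alpha|\ge1$, the Cauchy–Schwarz inequality gives $\|I_\perp\|_\nu\ge2\sigma$. The constant $\sigma>0$ depends only on $V$ and $\nu$.

The operator $K$ is orthogonal to $1$, $N_p$ and $G$. Therefore $|\alpha|\,\|K\|_2\le\|G-\operatorname{tr}\rho G\|_2$, and $|\alpha|\le C$. Conservation of $H$ gives $\|H_0(t)-H_0\|_\nu\le C\Delta$. By Theorem 2, $\|I_\perp(t)-I_\perp\|_\nu$ tends to zero as $\Delta\to0$, uniformly in the stated time ranges.

We conclude with Mazur's argument [20]:

$$\frac1L\langle G_\perp(t),I_\perp\rangle=\frac1L\langle G_\perp,I_\perp(-t)\rangle\ge\|I_\perp\|_\nu^2-C\|I_\perp(-t)-I_\perp\|_\nu .$$

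Averaging over time and applying the Cauchy–Schwarz inequality proves Eq. (6). ∎
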